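\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title[Global solvability of non-singular $1$-forms]{A short proof of the global solvability theorem for closed, non-singular $1$-forms}
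\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli proved that the differential complex of a closed, real, non-singular $1$-form on a compact manifold is globally solvable in its first degree, or in its last, precisely when the form is not Liouville. We give a short proof of this theorem, working with smooth forms on the manifold itself. An isotopy argument and a Fourier series show that, in these two degrees, the transversal derivative factors through the leafwise differential. This reduces solvability to de Rham's Theorem. The characterization of global hypoellipticity follows from the same factorization.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a compact, connected, oriented smooth manifold of dimension $n+1\geq 2$, and $F^p(\Omega)$ is the Fr\'echet space of its smooth complex $p$-forms. We fix a real $1$-form $\zeta$ that is closed and has no zeros, and denote its kernel by $\VV\subset\C T\Omega$. The forms that vanish on $\VV$ are the multiples of $\zeta$, so restriction to $\VV$ identifies
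\[
  \Lambda^p \dfn F^p(\Omega)\big/\bigl(\zeta\wedge F^{p-1}(\Omega)\bigr)
\]
with the space of smooth sections of $\wedge^p\VV^*$. In particular, $\Lambda^0=\cinfty(\Omega)$ and $\Lambda^{n+1}=0$. We write $[\omega]$ for the class of a form $\omega$, and $\|\cdot\|_k$ for the $\mathscr{C}^k$ norms, which define the topology of $\Lambda^p$. As $\dd\zeta=0$, the rule $\dd'[\omega]\dfn[\dd\omega]$ defines a complex
\[
  \dd'=\dd'_p:\Lambda^p\longrightarrow\Lambda^{p+1},
\]
the leafwise de Rham complex of the foliation $\zeta=0$. One calls $\zeta$ \emph{globally solvable in degree $p+1$} when $\dd'_p$ has closed range.

This property was first studied in the presence of a circle or torus factor, where partial Fourier series are available \cite{bcp96,dm16}. It is governed by the \emph{group of periods} $\per(\zeta)\subset\R$, which consists of the integrals of $\zeta$ over the classes in $H_1(\Omega;\Z)$. This group is not zero, because a primitive of $\zeta$ would have a critical point. Dividing $\zeta$ by a non-zero period does not change the complex, so we always assume that
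\begin{equation}\label{eq:norm}
  1\in\per(\zeta).
\end{equation}

\begin{Def}\label{def:liouville}
A closed real $1$-form is \emph{integral} when its group of periods equals $\Z$. We call $\zeta$ \emph{rational} when $\per(\zeta)$ is cyclic. Otherwise $\per(\zeta)$ is dense in $\R$, and we call $\zeta$ \emph{irrational}. Finally, $\zeta$ is \emph{Liouville} when it is irrational and, for some integral forms $\zeta_\nu$ and integers $q_\nu\geq2$, the sequence
\[
  \beta_\nu\dfn q_\nu^\nu\,(\zeta-q_\nu^{-1}\zeta_\nu),\qquad \nu=1,2,\ldots,
\]
is bounded in $F^1(\Omega)$.
\end{Def}

Our purpose is to give a short proof of the main result of Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli \cite[Theorem~1.4]{adln}.

\begin{Thm}\label{thm:main}
For $\Omega$ and $\zeta$ as above, these three conditions are equivalent:
\begin{enumerate}
\item\label{it:first} $\zeta$ is globally solvable in degree $1$;
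\item\label{it:last} $\zeta$ is globally solvable in degree $n$;
\item\label{it:arith} $\zeta$ is rational, or it is irrational and not Liouville.
\end{enumerate}
\end{Thm}

\begin{Rem}
In \cite{adln} the normalization \eqref{eq:norm} is made in the proof, at the start of Section~3. It has to be read into the statement as well, since Definition~\ref{def:liouville} is not invariant under scaling. For instance, if $\alpha$ is a Liouville number, then $\dd x+\alpha\,\dd y$ and $\sqrt2\,(\dd x+\alpha\,\dd y)$ define the same complex on $\R^2/\Z^2$, but only the first form satisfies the Liouville condition.
\end{Rem}

To our knowledge, the only earlier proof is the one in \cite{adln}. It passes to a non-compact covering of $\Omega$ and uses a double complex of group cochains to reach a system of difference operators on $\R$. That system is handled by a theorem of Ehrenpreis on ideals of entire functions. Degree $n$ is then obtained by duality, which requires repeating the reduction for currents with their weak topologies.

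We argue directly on $\Omega$. Fix a real vector field $X$ with $\zeta(X)=1$, and let $\Phi_t$ be its flow. Since $\Lie_X\zeta=0$, both $\Phi_t^*$ and the Lie derivative $\Lie_X$ act on $\Lambda^p$ and commute with $\dd'$. The derivative along $X$ is all that $\dd'$ lacks in comparison with $\dd$, and we recover it in two steps.
\begin{itemize}
\item If $a$ is a period, then near any point $\Phi_a$ agrees with a diffeomorphism that is isotopic to the identity along the leaves. Hence $\Phi_a^*-\Id$ factors through $\dd'$ on $\Lambda^0$ and on $\Lambda^n$ (Proposition~\ref{prop:periods}).
\item If $\zeta$ is irrational and not Liouville, then $\Lie_X$ is a combination of finitely many operators $\Phi_a^*-\Id$, with coefficients that commute with $\dd'$ (formula~\eqref{eq:lie}).
\end{itemize}
De Rham's Theorem then gives solvability in both degrees. The rational case is treated in Section~\ref{sec:rational}, and the irrational case in Sections~\ref{sec:first} and~\ref{sec:last}.

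Several ideas come from earlier work. The transversal flow and the difference operators are central to \cite{adln}, and the identity of Lemma~\ref{lem:differences} is derived in Section~5 of that paper from Ehrenpreis's theorem. Identities of this kind go back to Meisters \cite{meisters}; see also \cite{gramain}. We prove the one we need by the classical division of Fourier coefficients. The leafwise homotopy formula is standard \cite{elkacimi}, and actions up to leafwise homotopy are studied in \cite{ak}. The second half of the proof of Lemma~\ref{lem:isotopy} adapts the usual proof of the disc theorem \cite{palais}. The top-degree part of Proposition~\ref{prop:periods} is closely related to Haefliger's description of top-degree leafwise cohomology by holonomy \cite{haefliger}. For Liouville forms we use the customary exponentials, as in \cite{bcm93,meziani}.

The operator $\dd'_0$ is \emph{globally hypoelliptic} if $u\in\D'(\Omega)$ and $\dd'u\in\Lambda^1$ imply $u\in\cinfty(\Omega)$. In Section~\ref{sec:hypo} we obtain the following as a by-product. The necessity is due to Meziani \cite{meziani}, and the sufficiency in this generality to \cite[Theorem~1.5]{adln}.

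\begin{Thm}\label{thm:hypo}
The operator $\dd'_0$ is globally hypoelliptic if and only if $\zeta$ is irrational and not Liouville.
\end{Thm}

\section{The rational case}\label{sec:rational}

We use Hodge's Theorem in the following form \cite[Chapter~6]{warner}. On a compact oriented Riemannian manifold $L$ there are continuous linear maps $G:F^{p+1}(L)\to F^p(L)$ such that
\begin{equation}\label{eq:hodge}
  \Id=\Pi+\dd G+G\dd,
\end{equation}
where $\Pi$ is the orthogonal projection onto the harmonic forms. As $\Pi\dd=0$, this gives $\dd G\dd=\dd$.

\begin{Prop}\label{prop:rational}
If $\zeta$ is rational, then every $\dd'_p$ has closed range.
\end{Prop}

\begin{proof}
Rescale $\zeta$ so that it is integral. Integrating it from a base point defines a submersion $g:\Omega\to\R/\Z$ with $g\circ\Phi_t=g+t$. Put $L\dfn g^{-1}(0)$. If $I$ is an open interval of length $1$, regarded as an arc of $\R/\Z$, then $(t,y)\mapsto\Phi_t(y)$ is a diffeomorphism from $I\times L$ onto $g^{-1}(I)$ that pulls $\zeta$ back to $\dd t$. It turns the elements of $\Lambda^p$ into smooth families of $p$-forms on $L$, and $\dd'$ into the exterior derivative of $L$.

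Cover the circle by two such arcs $I_1,I_2$, with a subordinate partition of unity $\rho_1,\rho_2$. Let $G_l$ be the operator over $g^{-1}(I_l)$ that applies $G$ for each $t$, and consider the continuous map
\[
  \mathsf G\dfn(\rho_1\circ g)\,G_1+(\rho_2\circ g)\,G_2:\Lambda^{p+1}\longrightarrow\Lambda^p.
\]
Since $\dd'(\rho_l\circ g)=0$, we have $\dd'\mathsf G\dd'=\dd'$. Therefore $\ran\dd'_p=\ker(\Id-\dd'\mathsf G)$, which is closed.
\end{proof}

\begin{Rem}
The description of the cohomology in \cite[Theorem~1.2]{adln} also follows. The spaces $H^p_{\mathrm{dR}}(g^{-1}(t))$ form a vector bundle $\mathbb H^p$ over $\R/\Z$, and taking classes on the fibers of $g$ maps $\ker\dd'_p$ continuously to $\cinfty(\R/\Z;\mathbb H^p)$. Over an arc, \eqref{eq:hodge} shows that this map is onto and that its kernel consists of the $\dd'$-exact forms. Multiplication by the $\rho_l\circ g$ makes both statements global. By the Open Mapping Theorem, the induced map on cohomology is a topological isomorphism.
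\end{Rem}

\section{The irrational case in the first degree}\label{sec:first}

From now on $\zeta$ is irrational. The first three subsections serve both degrees.

\subsection{Periods and leafwise isotopies}

A \emph{leafwise isotopy} is the flow $\{\Psi_s\}_{0\leq s\leq1}$, with $\Psi_0=\Id$, of a smooth time-dependent real vector field $Y_s$ on $\Omega$ such that $\zeta(Y_s)=0$. Each $\Psi_s$ preserves $\zeta$, because $\Lie_{Y_s}\zeta=0$. It follows that the composition of two leafwise isotopies is another one. Both $\Psi_s^*$ and contraction with $Y_s$ preserve the multiples of $\zeta$, so Cartan's formula gives, on $\Lambda^p$,
\begin{equation}\label{eq:cartan}
  \Psi_1^*-\Id=\dd'H+H\dd',\qquad Hf\dfn\int_0^1\Psi_s^*(Y_s\iprod f)\,\dd s.
\end{equation}
The operator $H$ is continuous. The term $\dd'H$ is absent for $p=0$, and the term $H\dd'$ is absent for $p=n$.

\begin{Lem}\label{lem:isotopy}
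Given $a\in\per(\zeta)$ and $x\in\Omega$, there is a leafwise isotopy whose time-one map equals $\Phi_a$ in a neighborhood of $x$.
\end{Lem}

\begin{proof}
Take a smooth loop $\sigma:[0,1]\to\Omega$ based at $x$ with $\int_\sigma\zeta=-a$, and set
\[
  \ell(s)\dfn-\int_0^s\sigma^*\zeta,\qquad \gamma(s)\dfn\Phi_{\ell(s)}(\sigma(s)).
\]
The path $\gamma$ goes from $x$ to $\Phi_a(x)$, and $\zeta(\gamma')=\ell'+\zeta(\sigma')=0$. Extend $\gamma'(s)$ to a time-dependent vector field $W_s$ on $\Omega$. Then $W_s-\zeta(W_s)X$ generates a leafwise isotopy $\Psi_s$ with $\Psi_s(x)=\gamma(s)$.

The diffeomorphism $h\dfn\Psi_1^{-1}\circ\Phi_a$ fixes $x$, and it preserves $\zeta$ and the orientation. Choose coordinates $z=(t,y)\in\R\times\R^n$, centered at $x$, in which $\zeta=\dd t$. Then $t\circ h=t$ near $0$, so $A\dfn \mathrm Dh(0)$ has the form $(t,y)\mapsto(t,tv+By)$ with $\det B>0$. The linear maps of this form make up a connected group. Let $A_s$ be a smooth path in it from $\Id$ to $A$, and put
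\[
  h_s(z)\dfn A_sz+s\,(h(z)-Az).
\]
Then $h_0=\Id$, $h_1=h$, $t\circ h_s=t$, $h_s(0)=0$ and $\mathrm Dh_s(0)=A_s$.

By the Inverse Function Theorem and the compactness of $[0,1]$, the vector fields $(\partial_sh_s)\circ h_s^{-1}$ are defined on a common neighborhood of $0$. They are annihilated by $\dd t$. After multiplication by a cutoff function equal to $1$ near $0$, they generate a leafwise isotopy $\Theta_s$ of $\Omega$. For small $z$ the whole path $s\mapsto h_s(z)$ stays where the cutoff is $1$, so $\Theta_1(z)=h(z)$. Thus $\Psi_s\circ\Theta_s$ is the required isotopy.
\end{proof}

\begin{Prop}\label{prop:periods}
Let $a\in\per(\zeta)$.
\begin{enumerate}
\item[(i)] There is a continuous linear map $K_a:\Lambda^1\to\Lambda^0$ such that $\Phi_a^*u-u=K_a\dd'u$ for all $u\in\Lambda^0$.
\item[(ii)] We have $\Phi_a^*f-f\in\ran\dd'_{n-1}$ for all $f\in\Lambda^n$.
\end{enumerate}
\end{Prop}

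\begin{proof}
By Lemma~\ref{lem:isotopy}, there are a finite open cover $\{U_l\}$ of $\Omega$ and leafwise isotopies $\Psi^l_s$ with $\Psi^l_1=\Phi_a$ on $U_l$. Let $H_l$ be the corresponding operators in \eqref{eq:cartan}, and let $\{\rho_l\}$ be a partition of unity subordinate to the cover. For $u\in\Lambda^0$,
\[
  \Phi_a^*u-u=\sum_l\rho_l\bigl((\Psi^l_1)^*u-u\bigr)=\sum_l\rho_l\,H_l\dd'u,
\]
which proves (i). For $f\in\Lambda^n$, the form $f_l\dfn(\rho_l\circ\Phi_{-a})f$ is supported in $\Phi_a(U_l)=\Psi^l_1(U_l)$. Hence $\Phi_a^*f_l=(\Psi^l_1)^*f_l$ on all of $\Omega$, and
\[
  \Phi_a^*f-f=\sum_l\bigl((\Psi^l_1)^*f_l-f_l\bigr)=\dd'\sum_lH_lf_l.\qedhere
\]
\end{proof}

\subsection{Non-Liouville forms}

We first turn Definition~\ref{def:liouville} into an inequality; compare \cite[Lemma~2.1]{meziani}. On $\R^r$ we use the maximum norm.

\begin{Lem}\label{lem:dioph}
If $\zeta$ is not Liouville, there are $a=(a_1,\ldots,a_r)\in\per(\zeta)^r$ and $c,N>0$ such that
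\begin{equation}\label{eq:dioph}
  |a-b/q|\geq c\,q^{-N}\qquad\text{for all $b\in\Z^r$ and all integers $q\geq1$.}
\end{equation}
\end{Lem}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_r$ be a basis of $H_1(\Omega;\Z)$ modulo torsion, let $\omega_1,\ldots,\omega_r$ be closed real $1$-forms dual to it, and put $a_j\dfn\int_{\sigma_j}\zeta$. Then $a\notin\Z^r$, and \eqref{eq:norm} provides $m\in\Z^r$ with $m\cdot a=1$. Fix $c>0$ with $c<\dist(a,\Z^r)$ and $c\sum_j|m_j|<1$.

If no $N$ works, then for each $\nu\geq1$ there are $b$ and $q=q_\nu$ with $|a-b/q|<c\,q^{-\nu}$. Cancelling common factors preserves this inequality, so we assume $\gcd(b_1,\ldots,b_r,q)=1$. The choice of $c$ gives $q\geq2$ and $|q-m\cdot b|=|m\cdot(qa-b)|<1$. Thus $q=m\cdot b$, and so $\gcd(b_1,\ldots,b_r)=1$. The form
\[
  \zeta_\nu\dfn q\zeta+\sum_j(b_j-qa_j)\,\omega_j
\]
has period $b_j$ over $\sigma_j$, hence is integral. The forms $\beta_\nu=\sum_jq^\nu(a_j-b_j/q)\,\omega_j$ have coefficients bounded by $c$. So $\zeta$ is Liouville, a contradiction.
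\end{proof}

Put $a_0\dfn1$, and write $D_j\phi\dfn\phi(\cdot+a_j)-\phi$ for $\phi\in\cinfty(\R)$.

\begin{Lem}\label{lem:differences}
If \eqref{eq:dioph} holds, there are compactly supported distributions $E_0,\ldots,E_r\in\E'(\R)$ such that
\[
  \phi'(0)=\sum_{j=0}^r\langle E_j,D_j\phi\rangle,\qquad\phi\in\cinfty(\R).
\]
\end{Lem}

\begin{proof}
Take $\theta\in\cinfty(\R)$ with $\theta(t)=0$ for $t\leq0$ and $\theta(t)=1$ for $t\geq1$. For $\psi\in\cinfty(\R)$ and $\xi\in\Z\setminus\{0\}$ let
\[
  c_\xi(\psi)\dfn\int_\R(D_0\theta)(t)\,\psi(t)\,e^{-2\pi i\xi t}\,\dd t.
\]
Integration by parts gives $|c_\xi(\psi)|\leq C_k|\xi|^{-k}\|\psi\|_{\mathscr C^k[-1,1]}$ for every $k$. The integer translates of $D_0\theta$ add up to $1$, so for $1$-periodic $\psi$ the $c_\xi(\psi)$ are the usual Fourier coefficients.

By \eqref{eq:dioph} and the inequality $|e^{2\pi is}-1|\geq4\dist(s,\Z)$, for each $\xi\neq0$ we can choose $j(\xi)\in\{1,\ldots,r\}$ so that $\lambda_\xi\dfn e^{2\pi i\xi a_{j(\xi)}}-1$ satisfies $|\lambda_\xi|\geq4c|\xi|^{1-N}$. Therefore
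\[
  \langle E_j,\psi\rangle\dfn\sum_{\xi\neq0,\ j(\xi)=j}\frac{2\pi i\xi}{\lambda_\xi}\,c_\xi(\psi),\qquad1\leq j\leq r,
\]
defines elements of $\E'(\R)$. If $\phi$ is $1$-periodic, then $c_\xi(D_{j(\xi)}\phi)=\lambda_\xi c_\xi(\phi)$ and $\phi'(0)=\sum_{\xi\neq0}2\pi i\xi\,c_\xi(\phi)$. So the continuous functional
\[
  R(\phi)\dfn\phi'(0)-\sum_{j=1}^r\langle E_j,D_j\phi\rangle
\]
vanishes on $\ker D_0$. Finally, the locally finite sums
\[
  (S\psi)(t)\dfn\sum_{l\geq1}(\theta\psi)(t-l)-\sum_{l\geq0}\bigl((1-\theta)\psi\bigr)(t+l)
\]
define a continuous operator on $\cinfty(\R)$, and $D_0S=\Id$ by telescoping. For every $\phi$ we thus have $\phi-SD_0\phi\in\ker D_0$, whence $R(\phi)=R(SD_0\phi)$. Take $E_0\dfn R\circ S$.
\end{proof}

Suppose that $\zeta$ is not Liouville. For $f\in\Lambda^p$ and $x\in\Omega$, the map $t\mapsto(\Phi_t^*f)|_x$ is a smooth curve in the finite-dimensional space $\wedge^p\VV_x^*$. Applying Lemma~\ref{lem:differences} to its components gives
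\begin{equation}\label{eq:lie}
  \Lie_Xf=\sum_{j=0}^rT_j(\Phi_{a_j}^*f-f),\qquad (T_jf)|_x\dfn\bigl\langle E_j,\ t\mapsto(\Phi_t^*f)|_x\bigr\rangle.
\end{equation}
Derivatives in $x$ pass under $E_j$, which has compact support and finite order. Hence each $T_j$ maps $\Lambda^p$ continuously to itself and commutes with $\dd'$. Note that all of $a_0,\ldots,a_r$ are periods.

\subsection{Liouville forms}

Suppose that $\zeta$ is Liouville, and fix $x_0\in\Omega$. Since $\zeta_\nu$ is integral,
\[
  u_\nu(x)\dfn\exp\Bigl(2\pi i\int_{x_0}^x\zeta_\nu\Bigr)
\]
is a well-defined smooth function of modulus $1$. It satisfies
\[
  \dd u_\nu=2\pi i\,q_\nu u_\nu\,(\zeta-q_\nu^{-\nu}\beta_\nu),\qquad
  \dd'u_\nu=-2\pi i\,q_\nu^{1-\nu}u_\nu\,[\beta_\nu].
\]
The $\beta_\nu$ are bounded, so induction on $k$ gives, for each fixed $k$,
\begin{equation}\label{eq:small}
  \|u_\nu\|_k=O(q_\nu^k),\qquad\|\dd'u_\nu\|_k=O(q_\nu^{k+1-\nu}).
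\end{equation}
Evaluating $\dd u_\nu$ on $X$ and using $q_\nu\geq2$, we also get
\begin{equation}\label{eq:large}
  q_\nu^{-1}\,\overline{u_\nu}\,Xu_\nu\longrightarrow2\pi i\quad\text{uniformly on $\Omega$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} in degree one}

We prove $\eqref{it:first}\Longleftrightarrow\eqref{it:arith}$ for irrational $\zeta$.

Suppose that $\zeta$ is not Liouville. By \eqref{eq:lie} and Proposition~\ref{prop:periods}(i),
\begin{equation}\label{eq:P}
  Xu=P\dd'u\quad\text{for all $u\in\Lambda^0$},\qquad\text{where }P\dfn\sum_{j=0}^rT_jK_{a_j}.
\end{equation}
Let $\dd'v_l\to f$ in $\Lambda^1$. As $P$ is continuous, $Xv_l$ converges too. Since $\C T\Omega=\VV\oplus\C X$, the forms $\dd v_l$ converge in $F^1(\Omega)$. Their limit has integral zero over every loop, so it equals $\dd v$ for some $v\in\cinfty(\Omega)$. Then $f=\dd'v$, and $\ran\dd'_0$ is closed.

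Conversely, suppose that $\ran\dd'_0$ is closed. If $\dd'u=0$, Proposition~\ref{prop:periods}(i) gives $\Phi_a^*u=u$ for a dense set of $a\in\R$, so $Xu=0$. Thus $X$ descends to $\Lambda^0/\ker\dd'_0$, which is isomorphic to $\ran\dd'_0$ by the Open Mapping Theorem. Hence there are $C$ and $k$ such that
\[
  \|Xu\|_0\leq C\|\dd'u\|_k,\qquad u\in\Lambda^0.
\]
If $\zeta$ were Liouville, we could take $u=u_\nu$ and divide by $q_\nu$. The left-hand side would tend to $2\pi$ by \eqref{eq:large}, while the right-hand side would be $O(q_\nu^{k-\nu})$ by \eqref{eq:small}, and so would tend to $0$. Therefore $\zeta$ is not Liouville.\qed

\section{The irrational case in the last degree}\label{sec:last}

Define a continuous functional on $\Lambda^n$ by
\[
  J[\omega]\dfn\int_\Omega\zeta\wedge\omega.
\]
The forms $\zeta\wedge\dd\eta=-\dd(\zeta\wedge\eta)$ and $\zeta\wedge\Lie_X\omega=\dd\bigl(X\iprod(\zeta\wedge\omega)\bigr)$ are exact, so
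\begin{equation}\label{eq:stokes}
  J\circ\dd'=0,\qquad J\circ\Lie_X=0.
\end{equation}
The next result gives $\eqref{it:last}\Longleftrightarrow\eqref{it:arith}$ for irrational $\zeta$. Together with Proposition~\ref{prop:rational} and Section~\ref{sec:first}, it finishes the proof of Theorem~\ref{thm:main}.

\begin{Prop}
Let $\zeta$ be irrational. If $\zeta$ is not Liouville, then $\ran\dd'_{n-1}=\ker J$. If $\zeta$ is Liouville, then $\ran\dd'_{n-1}$ is not closed.
\end{Prop}

\begin{proof}
Suppose that $\zeta$ is not Liouville. Since the $T_j$ commute with $\dd'$, formula \eqref{eq:lie} and Proposition~\ref{prop:periods}(ii) give
\begin{equation}\label{eq:inclusion}
  \Lie_X(\Lambda^n)\subset\ran\dd'_{n-1}.
\end{equation}
Let $J[\omega]=0$. By de Rham's Theorem, a top-degree form on $\Omega$ with integral zero is exact, so $\zeta\wedge\omega=\dd\eta$ for some $\eta\in F^n(\Omega)$. Contracting with $X$ and passing to classes, we obtain
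\[
  [\omega]=[X\iprod\dd\eta]=\Lie_X[\eta]-\dd'[X\iprod\eta]\in\ran\dd'_{n-1}.
\]
Thus $\ker J\subset\ran\dd'_{n-1}$. The reverse inclusion is in \eqref{eq:stokes}.

Now suppose that $\zeta$ is Liouville and that $\ran\dd'_{n-1}$ is closed. For $f\in\Lambda^n$, the form $\Lie_Xf$ is the limit in $\Lambda^n$ of $(\Phi_a^*f-f)/a$ as $a\to0$ through non-zero periods. By Proposition~\ref{prop:periods}(ii), the inclusion \eqref{eq:inclusion} holds again. The Open Mapping Theorem then provides $C$ and $k$ such that, for every $f\in\Lambda^n$, we can write $\Lie_Xf=\dd'v$ with $\|v\|_0\leq C\|f\|_k$. For $u\in\Lambda^0$, the Leibniz rule and \eqref{eq:stokes} give
\[
  J\bigl((Xu)f\bigr)=-J(u\,\Lie_Xf)=-J(u\,\dd'v)=J(\dd'u\wedge v).
\]
Consequently,
\[
  \bigl|J\bigl((Xu)f\bigr)\bigr|\leq C'\|\dd'u\|_0\,\|f\|_k,\qquad u\in\Lambda^0,\ f\in\Lambda^n.
\]
Choose $\mu\in F^{n+1}(\Omega)$ with integral $1$, so that $J[X\iprod\mu]=1$. Take $u=u_\nu$ and $f=\overline{u_\nu}\,[X\iprod\mu]$, and divide by $q_\nu$. The left-hand side tends to $2\pi$ by \eqref{eq:large}, while the right-hand side is $O(q_\nu^{k-\nu})$ by \eqref{eq:small}. This is a contradiction.
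\end{proof}

\section{Global hypoellipticity}\label{sec:hypo}

\begin{proof}[Proof of Theorem~\ref{thm:hypo}]
Let $\zeta$ be irrational and not Liouville, and let $u\in\D'(\Omega)$ have $f\dfn\dd'u$ smooth. For a leafwise isotopy, the identity $\partial_s\Psi_s^*u=\Psi_s^*(Y_s\iprod f)$ holds in the sense of distributions. So the proof of Proposition~\ref{prop:periods}(i) applies to $u$, and $\Phi_a^*u-u=K_af$ for every period $a$. Applying Lemma~\ref{lem:differences} to the smooth functions $\phi(t)=\langle\Phi_t^*u,\mu\rangle$, with $\mu\in F^{n+1}(\Omega)$, we get $Xu=Pf$ as in \eqref{eq:P}. All first derivatives of $u$ are therefore smooth, and so is $u$.

If $\zeta$ is rational, take $g$ from Section~\ref{sec:rational} and a continuous, non-smooth function $\rho$ on $\R/\Z$. Then $\rho\circ g$ is not smooth, and $\dd'(\rho\circ g)=0$.

Finally, suppose that $\zeta$ is Liouville and $\dd'_0$ is globally hypoelliptic. The continuous functions $u$ with $\dd'u$ smooth form a Fr\'echet space under the norms $\|u\|_0+\|\dd'u\|_k$, and by assumption this space is $\cinfty(\Omega)$. The Open Mapping Theorem gives $\|Xu\|_0\leq C(\|u\|_0+\|\dd'u\|_k)$ for some $C$ and $k$. By \eqref{eq:small} and \eqref{eq:large}, the $q_\nu$ are then bounded. Along a subsequence, $q_\nu$ equals a constant $q$ and $\zeta_\nu\to q\zeta$. Hence $q\,\per(\zeta)\subset\Z$, which contradicts the irrationality of $\zeta$.
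\end{proof}

\end{document}
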